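\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\nbar}{{\bar n}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
\textbf{\large Gauged $B-L$ Number, Nuclear Stability and Neutron--Antineutron Oscillation:\\[2mm]
Limits on Baryophotons and Optimal Compensation of Their Potential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\small
A light vector boson coupled to $B-L$ (baryophoton) can suppress the oscillation of free neutrons into antineutrons, and a discovery of this oscillation would constrain it. We show that at long ranges the constraint is much stronger than was known. The $n-\nbar$ mixing breaks current conservation, so nuclei can decay with emission of a longitudinal baryophoton. We derive a lower bound on this rate in the optical model of oxygen. The Super-Kamiokande limit then gives $g<1.6\times10^{-31}\,c\tau/\lambda$, where $g$ is the gauge coupling, $\tau$ the oscillation time and $\lambda$ the range of the force. For $\tau$ within reach of the European Spallation Source, the limit on $g^2$ improves on those obtained from the fifth-force potential for all $\lambda>500$~AU, by about 12 orders of magnitude at 10~kpc and 19 at 100~Mpc. The proposed keV scale of $B-L$ breaking is excluded. For the potentials that remain possible, we prove a sum rule which limits the conversion probability in any apparatus conserving $B-L$. A randomly stepped magnetic field reaches this limit asymptotically, without tuning, even if the potential depends on time in an arbitrary and unknown way.
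\end{abstract}

\section{Introduction}

The possibility that a neutron turns into an antineutron was raised by Kuzmin \cite{Kuzmin} and was realized in a gauge theory by Mohapatra and Marshak \cite{MM}. The transition changes baryon number $B$ by two units, so its detection would establish one of the ingredients of baryogenesis \cite{Sakharov}. The subject is reviewed in Ref.~\cite{Phillips}.

At low energies the transition is described by a Majorana mass $\eps$ of the neutron, induced by six-quark operators of the type $uddudd$. We set $\hbar=c=1$, so that the oscillation time is $\tau=1/\eps$. Free neutrons give $\tau>0.86\times10^8$~s \cite{ILL}. Super-Kamiokande finds that the lifetime of a neutron in oxygen exceeds $3.6\times10^{32}$~yr, which is usually translated into $\tau>4.7\times10^8$~s \cite{SK} (all at 90\% C.L.). The NNBAR experiment at the European Spallation Source (ESS) aims to improve the free neutron limit about thirty times \cite{ESS}. A discovery there would therefore mean $\tau\lesssim3\times10^9$~s.

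Addazi, Berezhiani and Kamyshkov \cite{ABK} studied the case in which $B-L$ is gauged with a tiny coupling $g$. The baryophoton field of the Earth and the Sun then gives $n$ and $\nbar$ opposite potential energies $\pm V$. They found that torsion balance tests \cite{Wagner} allowed $V$ up to $3\times10^{-11}$~eV, enough to hide the free oscillation, and that a magnetic field tuned to a few nT could restore it. Conversely, a discovery in zero field would exclude $V$ down to about $10^{-16}$~eV. Babu and Mohapatra \cite{BM} used the same argument for a force coupled to $B$. Their limits on $g^2/4\pi$ are $10^{-54}$ from the Sun and $2\times10^{-57}$ from the Virgo supercluster. The subject was taken up again in Ref.~\cite{Addazi}. Since then MICROSCOPE \cite{MICROSCOPE} has reached $g<1.1\times10^{-25}$ \cite{Fayet}.

In Refs.~\cite{ABK,BM,Addazi} the baryophoton acts as a classical background, which has no effect inside nuclei. However, it can also be emitted. Two known ideas are relevant here. First, the longitudinal mode of a light vector behaves as a Goldstone boson \cite{CLT}, and its emission is enhanced if the current is not conserved. This has been used to limit other light vectors \cite{DLP,Dror}. Second, Berezhiani \cite{majoron} observed that the Goldstone boson of a \emph{global} baryon symmetry can be emitted in the intranuclear $n\to\nbar$ transition. From a rough estimate of the rate he concluded that its coupling is below about $10^{-30}$.

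In this paper we replace that estimate by a lower bound on the rate, apply it to the gauge theory, and obtain limits on $g$ which fall as $1/\lambda$ with the range of the force. We then determine how efficiently the remaining suppression can be removed when $V$ is unknown.

\section{Emission of $B-L$ photons in nuclei}

In the unitary gauge the relevant terms of the Lagrangian are
\begin{equation}\label{L}
\frac12M_b^2\,b_\mu b^\mu+g\,b_\mu J^\mu-\frac{\eps}{2}\,(n^TCn+{\rm h.c.}),
\qquad M_b=\frac1\lambda=2\sqrt2\,g\upsilon ,
\end{equation}
where $J^\mu$ is the $B-L$ current. If the symmetry is broken by one scalar $\chi$ carrying two units of charge, then $\upsilon=\langle\chi\rangle$ \cite{ABK}. For any other origin of the mass, we take (\ref{L}) as the definition of $\upsilon$. We assume, as usual, that the six-quark vertex is pointlike on nuclear scales.

A longitudinal quantum of energy $\omega\gg M_b$ has polarization $k_\mu/M_b+O(M_b/\omega)$. It is thus described by $b_\mu=\partial_\mu\beta/M_b$, with $\beta$ a canonically normalized scalar. Rotating each field of charge $Q$ by $\exp(igQ\beta/M_b)$ removes the coupling $g\,\partial_\mu\beta J^\mu/M_b$ and leaves all terms that conserve $B-L$ unchanged. The Majorana mass becomes $\eps\exp(2ig\beta/M_b)$. The vertex $n\to\nbar+b$ therefore has the strength
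\begin{equation}\label{y}
y=\frac{2g\eps}{M_b}=\frac{2g\lambda}{\tau}=\frac{\eps}{\sqrt2\,\upsilon}\;.
\end{equation}
This relation follows from the symmetry alone, and $y$ stays finite when $g\to0$ at fixed $\upsilon$.

We describe the nucleus by the optical model, on which the standard nuclear limit on $\tau$ is also based \cite{DGR,FG}. A neutron occupies an orbital $\psi$ with separation energy $E$. The antineutron moves in the potential $-U(r)-iW(r)$, where $W>0$ accounts for annihilation. Emission of momentum $\mathbf k$ multiplies $\psi$ by $e^{-i\mathbf k\cdot\mathbf r}$ and lowers the available energy by $\omega=|\mathbf k|$. After this plane wave is factored out, the antineutron wave $\xi$ produced by a unit vertex obeys, up to a phase,
\begin{equation}\label{xi}
(X-iW)\,\xi=\psi,\qquad X=\frac{(\mathbf p-\mathbf k)^2}{2m_n}+E+\omega-U(r).
\end{equation}
It annihilates at the rate $S(\mathbf k)=2\langle\xi|W|\xi\rangle$. The widths per neutron without and with emission are
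\begin{equation}\label{widths}
\Gamma_0=\eps^2S(0),\qquad
\Gamma_b=y^2\!\int\!\frac{d^3k}{(2\pi)^3\,2\omega}\,S(\mathbf k)
=\frac{y^2}{4\pi^2}\int\!\omega\,d\omega\int\!\frac{d\Omega_k}{4\pi}\,S(\mathbf k),
\end{equation}
averaged over the occupied orbitals. The first expression is that of Friedman and Gal \cite{FG}, who found $\Gamma_0=\eps^2/(34~{\rm MeV})$ for $^{16}$O.

The potential inside the nucleus is not well known, so we bound $S$ instead of computing it for one fit. For any trial function $\phi$, Eq.~(\ref{xi}) gives
\[
\langle\phi|\psi\rangle=\big\langle W^{-1/2}(X+iW)\phi\,\big|\,W^{1/2}\xi\big\rangle .
\]
In the squared norm of $W^{-1/2}(X+iW)\phi$ the two cross terms cancel, because $X$ is Hermitian. The Cauchy--Schwarz inequality then yields
\begin{equation}\label{var}
S(\mathbf k)\ge\frac{2\,|\langle\phi|\psi\rangle|^2}{D},\qquad
D=\langle X\phi|W^{-1}|X\phi\rangle+\langle\phi|W|\phi\rangle .
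\end{equation}
Variational principles of this type are familiar for lossy media \cite{CG}.

For $^{16}$O we take oscillator orbitals with $\omega_0=14$~MeV, which gives an rms radius of 2.58~fm. There are $N_0=2$ neutrons with $l=0$ and $E_0=40$~MeV, and $N_1=6$ with $l=1$ and $E_1=20$~MeV. With $u=m_n\omega_0r^2$ the orbitals are $\psi\propto r^lY_l\,e^{-u/2}$, where $Y_l$ is a real spherical harmonic. The optical potential follows the corresponding density:
\begin{equation}\label{pot}
U=U_0\,w,\qquad W=W_0\,w,\qquad w=(1+2u)\,e^{-u}.
\end{equation}
The fit to antiprotonic atoms used in Ref.~\cite{FG} corresponds to central depths of about 110 and 160~MeV. We allow the much wider range
\begin{equation}\label{range}
0\le U_0\le200~{\rm MeV},\qquad 80~{\rm MeV}\le W_0\le250~{\rm MeV}.
\end{equation}
Writing $X=X_0-U_0w$, we have
\begin{equation}\label{D}
D=\frac{A_0-2U_0A_1+U_0^2A_2}{W_0}+W_0A_2 ,
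\end{equation}
where $A_0=\langle X_0\phi|w^{-1}|X_0\phi\rangle$, $A_1=\langle\phi|X_0|\phi\rangle$ and $A_2=\langle\phi|w|\phi\rangle$.

Let us choose the normalized function $\phi\propto r^lY_l\,e^{-u}$. Its radial probability is
\[
d\mu=\frac{2^{l+3/2}}{\Gamma(l+3/2)}\,u^{l+1/2}e^{-2u}\,du ,
\]
and with $z=\omega+\omega^2/2m_n$ one finds
\begin{equation}\label{X0}
X_0\phi=\big[z+E_l+\omega_0(2l+3-2u)\big]\phi+\frac{i}{m_n}\,\mathbf k\cdot\nabla\phi .
\end{equation}
Elementary integrals give
\begin{equation}\label{A12}
|\langle\phi|\psi\rangle|^2=\Big(\frac89\Big)^{l+3/2},\quad
A_1=z+E_l+\Big(l+\frac32\Big)\omega_0,\quad
A_2=\Big(\frac23\Big)^{l+3/2}\Big(2+\frac{2l}{3}\Big).
\end{equation}
For $A_0$ we use $1+2u\ge2\sqrt{2u}$, which implies
\[
\frac{d\mu}{w}\le c_l\,\frac{u^le^{-u}}{l!}\,du,\qquad c_0=\frac{2}{\sqrt\pi},\quad c_1=\frac{8}{3\sqrt\pi}.
\]
In the distribution $u^le^{-u}/l!$, both the mean and the variance of $u$ equal $l+1$. The two terms in (\ref{X0}) do not interfere, since one is real and the other imaginary. The angular average of $|\nabla\phi|^2$ equals that of $\phi^2$ times $m_n\omega_0[\,l(2l+1)/u-4l+4u\,]$, and for $l=0,1$ this bracket has the mean $4+3l$. After averaging over the direction of $\mathbf k$ we obtain
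\begin{equation}\label{A0}
A_0\le c_l\Big[(z+E_l+\omega_0)^2+4(l+1)\,\omega_0^2+\frac{(4+3l)\,\omega_0\,\omega^2}{3m_n}\Big].
\end{equation}

We keep only quanta with $\omega<\omega_m=100$~MeV, so that the annihilation event is little changed. Let a bar denote the average with the weight $2\omega\,d\omega/\omega_m^2$ and over directions. Then
\[
\overline{\omega^2}=5000~{\rm MeV}^2,\qquad \bar z=69.33~{\rm MeV},\qquad \overline{z^2}=5435~{\rm MeV}^2 .
\]
The resulting coefficients are listed in Table~1. The expression (\ref{D}) is convex in $U_0$ and in $W_0$, so its maximum over the rectangle (\ref{range}) lies at a corner.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccc|cccc}
 & & & & & \multicolumn{4}{c}{$\bar D$ at $(U_0,W_0)$}\\
$l$ & $|\langle\phi|\psi\rangle|^2$ & $\bar A_0$ & $\bar A_1$ & $A_2$ & $(0,80)$ & $(0,250)$ & $(200,80)$ & $(200,250)$\\ \hline
0 & 0.838 & 18870 & 130.3 & 1.089 & 323 & 348 & 216 & 313\\
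1 & 0.745 & 19630 & 124.3 & 0.968 & 323 & 320 & 185 & 276
\end{tabular}
\caption{Coefficients in Eq.~(\ref{D}), in units of MeV to the appropriate power. The entries for $\bar A_0$ and $\bar D$ are the upper bounds following from (\ref{A0}).}
\end{table}

Since $\overline{1/D}\ge1/\bar D$, Eqs.~(\ref{widths}) and (\ref{var}) give, for every potential in the range (\ref{range}),
\begin{equation}\label{Gb}
\Gamma_b\ge\frac{y^2\omega_m^2}{4\pi^2}
\left[\frac14\,\frac{0.838}{348~{\rm MeV}}+\frac34\,\frac{0.745}{323~{\rm MeV}}\right]
= y^2\times0.59~{\rm MeV}.
\end{equation}
This is of the size anticipated for the majoron in Ref.~\cite{majoron}. Harder quanta, transverse quanta and light radial modes can only add to the width. As in the usual calculation of $\Gamma_0$, we have left out two-nucleon mechanisms, which are estimated at 15--30\% and are largely incoherent with the one-nucleon process \cite{FG}.

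\section{Limits on the $B-L$ coupling and potential}

In the events counted in (\ref{Gb}), the baryophoton carries away at most about 5\% of the released energy. Its momentum is less than half the Fermi momentum. We therefore take the Super-Kamiokande efficiency for these events to be that of the ordinary signal. This is an assumption, since we have not simulated the detector. If the efficiency is smaller by a factor $\eta$, the limits on $y$ and $g$ below weaken by $\eta^{-1/2}$.

The lifetime limit \cite{SK} means $\Gamma_0+\Gamma_b<5.8\times10^{-56}$~eV, so that (\ref{Gb}) gives $y<3.2\times10^{-31}$. By (\ref{y}),
\begin{equation}\label{main}
g<1.6\times10^{-31}\,\frac{\tau}{\lambda}\;.
\end{equation}
In terms of $\alpha_{B-L}=g^2/4\pi$ and of the breaking scale, this reads
\begin{equation}\label{main2}
\alpha_{B-L}<2\times10^{-61}\left(\frac{\tau}{10^9~{\rm s}}\right)^2\left(\frac{1~{\rm pc}}{\lambda}\right)^2,
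\qquad
\upsilon\gtrsim1.5~{\rm MeV}\left(\frac{10^9~{\rm s}}{\tau}\right).
\end{equation}
These inequalities use only existing data. They become a limit on $g$ as a function of $\lambda$ as soon as $\tau$ is measured with free neutrons, whether in zero field or in a compensating one.

Table~2 compares (\ref{main2}), for the least favourable discovery $\tau=3\times10^9$~s, with the limits derived from the potential. The new limit is stronger than the potential limit for $\lambda>500$~AU, and stronger than that of MICROSCOPE for $\lambda>10$~AU.

\begin{table}[ht]
\centering
\begin{tabular}{c|cc|c}
$\lambda$ & Source of the potential & Limit from the potential & Limit from (\ref{main2})\\ \hline
$10^{16}$ cm & Sun and Earth & $3\times10^{-55}$ & $2\times10^{-55}$\\
1 pc & Sun and Earth & $3\times10^{-55}$ & $2\times10^{-60}$\\
10 kpc & Galaxy & $1\times10^{-56}$ & $2\times10^{-68}$\\
100 Mpc & Virgo supercluster & $2\times10^{-57}$ & $2\times10^{-76}$
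\end{tabular}
\caption{Upper limits on $\alpha_{B-L}$ after a discovery of free oscillations. The first three potential limits use the criterion $V<10^{-16}$~eV of Ref.~\cite{ABK}, with the charges given below for the Sun and Earth and the Galactic potential of that reference. The fourth is the limit of Ref.~\cite{BM} on a force coupled to $B$.}
\end{table}

Ref.~\cite{ABK} also restricted $\upsilon$ by assuming that the particles which generate the six-quark operator are heavier than a TeV. This gave $\upsilon\gtrsim1$~meV in general and $\upsilon\gtrsim100$~eV in a seesaw model. Eq.~(\ref{main2}) requires $\upsilon\gtrsim0.5$~MeV, which improves even the second of these by seven orders of magnitude in $\alpha_{B-L}$. The benchmark of Ref.~\cite{ABK}, $\upsilon=1$~keV with $\eps=10^{-25}$~eV, has $y=7\times10^{-29}$. It would give a lifetime in oxygen of at most $7\times10^{27}$~yr and is excluded.

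Let us now see which potentials remain possible. The $B-L$ charge of neutral matter is its neutron number. We use $Q_\oplus=1.75\times10^{51}$ and $Q_\odot=2.0\times10^{56}$, where the latter includes the helium in the solar core. For any $\lambda$, these two bodies give at most
\begin{equation}\label{Vsum}
V\le\alpha_{B-L}\left(\frac{Q_\oplus}{R_\oplus}+\frac{Q_\odot}{1~{\rm AU}}\right)
=\alpha_{B-L}\times3.2\times10^{38}~{\rm eV}.
\end{equation}
Distant matter is now irrelevant. The Yukawa kernel $e^{-r/\lambda}/4\pi r$ integrates to $\lambda^2$, so a neutron density not exceeding $n$ gives $V\le g^2n\lambda^2=n/8\upsilon^2$. For a Galactic density of 1~cm$^{-3}$ and $\upsilon=0.5$~MeV this is $4\times10^{-27}$~eV. Combining (\ref{main2}) with (\ref{Vsum}), we find $V<10^{-16}$~eV for $\lambda>500$~AU and $\tau<3\times10^9$~s. The static field at these ranges cannot hide an oscillation that the ESS would otherwise see.

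At shorter ranges we use MICROSCOPE. Its limit $g<1.1\times10^{-25}$, or $\alpha_{B-L}<\alpha_M=9.6\times10^{-52}$, holds at 95\% C.L. for $\lambda>2\times10^4$~km \cite{Fayet}. The measurement bounds the force on a neutron at the orbit radius $r_s=R_\oplus+710$~km by $\alpha_MQ_\oplus/r_s^2$. Outside a spherical Earth $V\propto e^{-r/\lambda}/r$, whatever the density profile, so on the surface
\[
V_\oplus\le\frac{\alpha_MQ_\oplus}{R_\oplus}\;\frac{e^{(r_s-R_\oplus)/\lambda}}{1+r_s/\lambda}\;.
\]
The last factor is below one for $\lambda\ge200$~km. Adding the Sun, we have for all such ranges
\begin{equation}\label{Vmax}
0\le V\le V_m=3.1\times10^{-13}~{\rm eV},
\end{equation}
which equals the Zeeman energy in a field of 5~$\mu$T. This is a hundred times below the value allowed in Ref.~\cite{ABK}, but it still violates the quasi-free condition. Ranges below 200~km depend on local geology, and we do not re-examine them.

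The potential also need not be static. Suppose that baryophotons form a fraction $f$ of the local dark matter density $\rho$ \cite{NS}. A wave of velocity $\mathbf v$ has $b_0=\mathbf v\cdot\mathbf b$, because $\partial_\mu b^\mu=0$, and $\langle\mathbf b^2\rangle=f\rho/M_b^2$. For isotropic polarization, $\rho=0.4$~GeV/cm$^3$ and an rms velocity of 350~km/s,
\begin{equation}\label{DM}
\langle V^2\rangle^{1/2}=\left(\frac{f\rho\,\langle v^2\rangle}{24\,\upsilon^2}\right)^{1/2}
\approx4\times10^{-13}~{\rm eV}\;\sqrt f\,\left(\frac{1~{\rm MeV}}{\upsilon}\right).
\end{equation}
For $\tau<3\times10^9$~s, nuclear stability keeps this term below $10^{-12}$~eV. It oscillates with frequency $M_b$, so no constant magnetic field can cancel it.

\section{$n-\nbar$ oscillation in an unknown $B-L$ potential}

We first ask what any experiment can achieve if $V$ is constant but unknown. The Hamiltonian of a neutron together with the apparatus is
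\begin{equation}\label{H}
H=H_0(t)+VQ+\eps\,(O+O^\dagger).
\end{equation}
Here $Q$ is the total $B-L$ charge, and $O$ turns the neutron into an antineutron, so that it lowers $Q$ by two and $\|O\|\le1$. We require only that $H_0$ commute with $Q$ and be the same for all $V$. It may contain static and radio-frequency fields, mirrors, gas, annihilation and neutron decay. Measurements and feedback are included by counting their records as part of the apparatus.

Let $U_0(t)$ be the evolution generated by $H_0$, and let $\Psi$ be an initial state of definite $Q$; mixtures follow by linearity. The probability that conversion has occurred after a time $T$ is
\begin{equation}\label{P}
P(V)=\eps^2\,\Big\|\int_0^Tdt\;e^{-2iVt}\,\Phi(t)\Big\|^2,\qquad
\Phi(t)=U_0^\dagger(t)\,O\,U_0(t)\,\Psi .
\end{equation}
We keep only this leading order, since for any $V$ the next term of the amplitude is at most of order $(\eps T)^3$, and $\eps T\lesssim10^{-8}$ in a beam. Plancherel's theorem and $\|\Phi\|\le1$ give the sum rule
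\begin{equation}\label{sum}
\int_{-\infty}^{\infty}P(V)\,dV=\pi\eps^2\int_0^T\|\Phi(t)\|^2\,dt\le\pi\eps^2T .
\end{equation}
An apparatus can move the sensitivity from one value of $V$ to another, but it cannot increase the total. Similar bounds on integrated sensitivity are known for axion searches \cite{Lasenby} and in quantum sensing \cite{Polloreno}.

Consider first the static window (\ref{Vmax}), with an unpolarized beam controlled by magnetic fields which do not deflect it appreciably. Then $\Phi(t)$ acts on the spin as an $SU(2)$ matrix, so $\sigma_2\Phi^*\sigma_2=\Phi$ and the spin-averaged probability is even in $V$. By (\ref{sum}), for every field programme there is a value in the window at which
\begin{equation}\label{upperstatic}
P\le\frac{\pi\eps^2T}{2V_m}\;.
\end{equation}
Now let the Zeeman energy $\Omega$ be scanned uniformly over $|\Omega|<\Omega_m$, with $\Omega_m>V_m$. The line $\sin^2[(V-\Omega)T]/(V-\Omega)^2$ has the area $\pi T$. Bounding the sine by one in the two missing tails, we obtain
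\begin{equation}\label{lowerstatic}
\bar P\ge\frac{\eps^2}{2\Omega_m}\left[\pi T-\frac{2\Omega_m}{\Omega_m^2-V_m^2}\right]
\qquad\text{for all }|V|\le V_m .
\end{equation}
With $\Omega_m-V_m=(V_m/T)^{1/2}$, the ratio of (\ref{lowerstatic}) to (\ref{upperstatic}) tends to one for $V_mT\gg1$. Hence the field scan proposed in Ref.~\cite{ABK}, of the kind used in hidden neutron searches \cite{Ban}, is asymptotically optimal in the static case.

Let us turn to the general case. Apply a field along a fixed axis, constant during each flight. For a given spin projection, let $\Delta(t)$ be the sum of the $B-L$ potential and the Zeeman energy of any stray field along that axis. Transverse fields are assumed to be shielded as usual. We allow $\Delta(t)$ to be an arbitrary function or random process, independent of the chosen setting $\Omega$. We assume only that its mean square, taken over the flight, the spins and the run, does not exceed $\Delta_0^2$. The conversion probability is $\eps^2|F(\Omega)|^2$, where
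\[
F(\Omega)=\int_0^Te^{2i\Omega t}\,h(t)\,dt,\qquad
h(t)=\exp\Big(-2i\int_0^t\Delta(t')\,dt'\Big).
\]
We choose the setting at random, with the parabolic density \cite{Epa}
\begin{equation}\label{q}
q(\Omega)=\frac{3}{4\Omega_m^3}\Big[\Omega_m^2-\min(\Omega^2,\Omega_m^2)\Big].
\end{equation}
Since $q$ is even, the same calculation applies to both spin projections. Integration by parts gives
\[
\Omega F(\Omega)=\frac{e^{2i\Omega T}h(T)-1}{2i}+G(\Omega),\qquad
G(\Omega)=\int_0^Te^{2i\Omega t}\,\Delta(t)\,h(t)\,dt .
\]
The first term has modulus at most one, and therefore
\[
\min(|\Omega|,\Omega_m)\,|F|\le\min(1,\Omega_m/|\Omega|)+|G| .
\]
The square of $\min(1,\Omega_m/|\Omega|)$ integrates to $4\Omega_m$. By Plancherel's theorem $\int|F|^2d\Omega=\pi T$, and the mean of $\int|G|^2d\Omega$ is at most $\pi T\Delta_0^2$. Minkowski's inequality then gives
\[
\Big\langle\int\min(\Omega^2,\Omega_m^2)\,|F|^2\,d\Omega\Big\rangle
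\le\Big(\Delta_0\sqrt{\pi T}+2\sqrt{\Omega_m}\Big)^2 .
\]
Inserting this into the average with (\ref{q}), we find
\begin{equation}\label{lower}
\bar P\ge\frac{3\pi\eps^2T}{4\Omega_m}
\left[1-\left(\frac{\Delta_0}{\Omega_m}+\frac{2}{\sqrt{\pi\Omega_mT}}\right)^2\right].
\end{equation}
We take $\Omega_m=\sqrt3\,\Delta_0$. This choice does not involve $T$, so it serves all neutron velocities at once.

For the converse, note that the allowed class contains a constant $V$ drawn uniformly from $|V|<\sqrt3\,\Delta_0$. For this case the sum rule (\ref{sum}) bounds the mean probability of every apparatus. Thus the largest mean probability $P_*$ that can be guaranteed satisfies
\begin{equation}\label{minimax}
\frac{\pi\eps^2T}{2\sqrt3\,\Delta_0}\Big(1-\kappa-\frac{\kappa^2}{2}\Big)\le P_*\le\frac{\pi\eps^2T}{2\sqrt3\,\Delta_0},
\qquad \kappa^2=\frac{4\sqrt3}{\pi\Delta_0T}\;.
\end{equation}
The two sides coincide for $\Delta_0T\to\infty$. No resonance has to be located or held, and stray longitudinal fields matter only through their contribution to $\Delta_0$. For $\Delta_0\sim V_m$ they may be of order 1~$\mu$T, instead of a few nT.

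As an example, take $T=0.2$~s, so that $V_mT=94$. In zero field a potential $V_m$ reduces the probability to about $10^{-4}(\eps T)^2$ or less. The uniform scan with $\Omega_mT=100$ guarantees $0.0148\,(\eps T)^2$ throughout the static window, which is 89\% of the limit (\ref{upperstatic}). The programme (\ref{q}) with $\Delta_0=V_m$ guarantees $0.0080\,(\eps T)^2$ for any time dependence, which is 83\% of the limit in (\ref{minimax}). For a background-free search, covering the whole static window therefore costs a factor of about eight in $\tau$, and no magnetic programme can avoid this cost. The relevant figure of merit is then the number of neutrons times $T$, rather than $T^2$.

\section{Consequences for the low scale seesaw}

In the model of Ref.~\cite{ABK} the mixing arises from the operator $\chi\,uddudd/M^6$. Here $M^6\sim M_D^2M_S^4$, with $M_D$ the mass of a singlet Dirac fermion and $M_S$ that of a coloured scalar. The estimates in this section hold up to Yukawa couplings and matrix elements of order one. If $\chi$ alone breaks $B-L$, then $\eps/\upsilon\sim10^{-28}(10~{\rm TeV}/M)^6$. The limit on $y$ means $\eps/\upsilon\lesssim4.5\times10^{-31}$, or
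\begin{equation}
M\gtrsim25~{\rm TeV}
\end{equation}
for any $\upsilon$. The model remains viable with $\upsilon$ in the MeV range or above.

With a mirror sector \cite{BB}, the same particles induce the neutron--mirror neutron mixing $\eps_{nn'}\sim M_D\,\eps/\upsilon$. For $M_D=10$~TeV the $n-n'$ oscillation time must then exceed about $10^2$~s. A time of order one second requires $M_D$ at the PeV scale.

\section{Conclusions}

If neutrons mix with antineutrons and $B-L$ is gauged by a light boson, nuclei must decay with emission of its longitudinal mode. Within the optical model defined by (\ref{pot}) and (\ref{range}), the rate obeys the bound (\ref{Gb}). With the efficiency assumption of Section~3, present data then give $g<1.6\times10^{-31}\,\tau/\lambda$. A discovery at the ESS would thus limit $\alpha_{B-L}$ to about $10^{-68}$ at Galactic ranges, some twelve orders of magnitude below the limit from the potential. For $\lambda<500$~AU, the criterion $V<10^{-16}$~eV remains the stronger one.

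The emission also changes the meaning of a signal seen in nuclei but not with free neutrons. From (\ref{y}) and (\ref{Gb}), $\Gamma_b/\Gamma_0\ge(3.1~{\rm MeV}/\upsilon)^2$. Such a mismatch can therefore arise from a low breaking scale even if $V=0$, and a magnetic field would not remove it. If the mismatch is due to a potential, the programme (\ref{q}) restores the free signal to the level (\ref{minimax}), which is asymptotically the best that any apparatus conserving $B-L$ can guarantee.

\end{document}
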